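# A short proof that symmetric edge polytopes need not be γ-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni disproved the conjecture of Ohsugi and Tsuchiya that symmetric edge polytopes have γ-positive $h^*$-polynomials. We give a proof that starts from the definition of the Ehrhart series and can be checked by hand. We count lattice points directly, as cheapest integer flows, and read off one γ-coefficient by substituting $t=-1$. This gives a negative coefficient in closed form for an infinite family beginning with Ferroni's 36-dimensional example. The same argument gives counterexamples in every dimension $d\ge 33$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph. Its *symmetric edge polytope* is
$$Q_G=\operatorname{conv}\{\pm(e_u-e_v):uv\in E\}\subset\mathbb R^V .$$
It has dimension $d=|V|-1$, and its $h^*$-polynomial is defined by
$$\sum_{n\ge0}\#(nQ_G\cap\mathbb Z^V)\,t^n=\frac{h^*(t)}{(1-t)^{d+1}} .$$
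This polynomial is palindromic of degree $d$ (see [OT]), so it has a unique expansion
$$h^*(t)=\sum_{0\le j\le d/2}\gamma_j\,t^j(1+t)^{d-2j}.$$
It is *γ-positive* if all $\gamma_j\ge0$.

### Previous results

Ohsugi and Tsuchiya [OT, Conjecture 5.11] conjectured that $h^*$ is always γ-positive. This holds for cones over graphs [OT] and for complete bipartite graphs [HJM], and $\gamma_1,\gamma_2\ge0$ for every graph [DJKV]. Davis, Higashitani and Ohsugi [DHO] disproved the extension of the conjecture to regular matroids.

Ferroni [F] disproved the conjecture itself. Let $\Theta(k_1,\dots,k_m)$ be the graph formed by two vertices, the *poles*, joined by $m$ internally disjoint paths of lengths $k_1,\dots,k_m\ge2$. Ferroni showed that $\Theta(8,8,8,8,8)$, for which $d=36$, has $\gamma_{16}=-9\,799\,680$.

His proof describes the facets of the polytope and dissects them using arborescences of the planar dual. It then applies a theorem of Kálmán and Tóthmérész [KT] on dissecting tree sets to get a formula for $h^*$. Finally, all 37 coefficients of $h^*$ are computed and converted to the γ-basis. Ferroni also reports a larger example and remarks that the construction extends to higher dimensions. I know of no other proof and no smaller example in the literature.

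### What is new

We give an elementary proof of Ferroni's theorem, in the following explicit form.

**Theorem 1.** *Let $m$ be odd, and let $G=\Theta(8,\dots,8)$ have $m$ paths, so that $d=7m+1$. Then*
$$\gamma_{3m+1}=70m\cdot20^{m-1}-36^m-\tfrac53\,20^m-\tfrac16\,4^m .$$
*This is negative for every odd $m\ge5$. In particular, there are infinitely many graphs $G$ for which the $h^*$-polynomial of $Q_G$ is not γ-positive.*

The proof occupies Sections 2–4. It is simpler than that of [F] in two ways.

* One exchange argument (Lemma 3) replaces the facet description, the dissection, planar duality and the Kálmán–Tóthmérész theorem.
* The polynomial $h^*$ is never expanded. Our count makes a factor $(1+t)^{m-1}$ visible, and the negative coefficient is computed from the three numbers $4,-20,36$.

Section 5, which is not needed for Theorem 1, lowers the smallest known dimension from 36 to 33.

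**Theorem 2.** *The graph $\Theta(8,8,8,8,5)$ has $d=33$ and $\gamma_{15}=-236\,544$. In every dimension $d\ge33$ there is a symmetric edge polytope whose $h^*$-polynomial is not γ-positive.*

**Credit.** The choice of graphs is Ferroni's. Formula (4) below has the same shape as [F, Proposition 2.1], where the factors are given by double sums. The link between Ehrhart series and word lengths in a lattice is standard [ABHPS], as is the link between symmetric edge polytopes and transportation problems [DDM]. Lemma 3 is the classical marginal-cost criterion of convex resource allocation [IK], with ties broken lexicographically. Reading off the last γ-coefficient at $t=-1$ is familiar from the Charney–Davis conjecture; see [G]. All of these ingredients are proved below in the form we need.

## 2. Lattice points are reduced flows

Let $G=\Theta(k_1,\dots,k_m)$, with every path directed from the first pole to the second. A *flow* is any assignment $f$ of real numbers to the edges. We write it as a list of *rows* $f=(f_1,\dots,f_m)$, where $f_p\in\mathbb R^{k_p}$ records the values on the $p$-th path. The *cost* $|\cdot|$ of a row or flow is the sum of the absolute values of its entries. The *boundary* of $f$ is
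$$\partial f=\sum_{u\to v}f(uv)\,(e_v-e_u).$$
Write $\mathbf 1$ for an all-ones row and $\Lambda=\{x\in\mathbb Z^V:\sum_v x_v=0\}$. Three facts are immediate.

* **(a)** A point $x$ lies in $nQ_G$ if and only if $x=\partial f$ for a real flow with $|f|\le n$. Indeed, $Q_G$ is the image under $\partial$ of the cross-polytope $\{|f|\le1\}$.
* **(b)** Every $x\in\Lambda$ is the boundary of an integer flow, since $G$ is connected.
* **(c)** We have $\partial g=\partial f$ if and only if $g_p=f_p+z_p\mathbf 1$ for some numbers $z_p$ with $\sum_p z_p=0$. The inner vertices force $g-f$ to be constant on each path, and the poles force the constants to sum to zero.

For a row $a\in\mathbb Z^k$ put
$$R(a)=|a+\mathbf 1|-|a|=k-2\,\#\{j:a_j<0\},$$
$$L(a)=|a|-|a-\mathbf 1|=k-2\,\#\{j:a_j\le0\}.$$
These are the right and left derivatives at $0$ of the convex function $z\mapsto|a+z\mathbf 1|$, and $L(a)\le R(a)$.

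Call an integer flow $f$ *reduced, of type* $(\lambda,r)$, if
$$
\begin{aligned}
L(f_p)\le\lambda&<R(f_p)&&\text{for }p<r,\\
\lambda&=R(f_r),\\
L(f_p)<\lambda&\le R(f_p)&&\text{for }p>r.
\end{aligned}\tag{1}
$$
The type is determined by $f$: the number $\lambda$ is $\min_pR(f_p)$, and $r$ is the first index attaining this minimum.

**Lemma 3.** *Every $x\in\Lambda$ is the boundary of exactly one reduced flow. This flow has minimum cost among all real flows with boundary $x$.*

*Proof.* *Existence.* Among the finitely many cheapest integer flows with boundary $x$, let $f$ be the lexicographically largest, reading the rows in order. Let $\lambda=\min_pR(f_p)$, first attained at $r$. For $p\ne r$, add $\mathbf 1$ to row $r$ and subtract $\mathbf 1$ from row $p$. This preserves the boundary and changes the cost by $\lambda-L(f_p)$, so $L(f_p)\le\lambda$. If $p>r$, the move also increases $f$ lexicographically, so $L(f_p)<\lambda$. Hence $f$ is reduced.

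*Minimality and uniqueness.* Let $f$ be any reduced flow with boundary $x$, of type $(\lambda,r)$. Let $g\neq f$ be a real flow with the same boundary, and write $g_p=f_p+z_p\mathbf 1$ as in (c). Since $L(f_p)\le\lambda\le R(f_p)$, convexity gives
$$|g_p|\ge|f_p|+\lambda z_p\qquad\text{for all }p.$$
Summing over $p$ gives $|g|\ge|f|$.

If $|g|=|f|$, then equality holds for each $p$. The strict inequalities in (1) then force $z_p\le0$ for $p<r$ and $z_p\ge0$ for $p>r$. As $\sum_p z_p=0$, the first nonzero $z_p$ is negative. So $f$ is the lexicographically largest of the cheapest flows with boundary $x$, and is therefore unique. ∎

By (a) and Lemma 3, the lattice points of $nQ_G$ correspond bijectively to the reduced flows of cost at most $n$. Summing over $n$ gives
$$h^*(t)=(1-t)^d\sum_{f\text{ reduced}}t^{|f|}.\tag{2}$$

## 3. Counting reduced flows

For a fixed type, the conditions (1) constrain each row separately, so it is enough to count rows. The *weight* of a set of rows in $\mathbb Z^k$ is the sum of $t^{|a|}$ over its elements $a$.

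A negative entry contributes $t/(1-t)$ and a nonnegative entry contributes $1/(1-t)$. The same holds for positive and nonpositive entries. Hence the sets $\{R=k-2j\}$ and $\{L=k-2j\}$ have weights
$$\binom kj\frac{t^j}{(1-t)^k}\qquad\text{and}\qquad\binom kj\frac{t^{k-j}}{(1-t)^k},$$
respectively.

Let $\lambda=k-2i$ with $0\le i\le k$. Since $L\le R$, the set $\{L\le\lambda<R\}$ is obtained from $\{R>\lambda\}$ by removing its subset $\{L>\lambda\}$. Its weight is therefore $P_i/(1-t)^{k-1}$, where
$$P_i=\sum_{j=0}^{i-1}\binom kj\frac{t^j-t^{k-j}}{1-t}.\tag{3}$$
Likewise $\{L<\lambda\le R\}=\{R\ge\lambda\}\setminus\{L\ge\lambda\}$ has weight $P_{i+1}/(1-t)^{k-1}$.

Now suppose all $m$ paths have length $k$. Multiply the weights of the rows and sum over the types $(k-2i,r)$. Since $d=k+(m-1)(k-1)$, the powers of $1-t$ cancel in (2), leaving
$$h^*(t)=\sum_{i=0}^k\binom ki t^i\sum_{r=1}^mP_i^{\,r-1}P_{i+1}^{\,m-r}.\tag{4}$$

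## 4. Proof of Theorem 1

The polynomials $t^j(1+t)^{d-2j}$ vanish to different orders at $t=-1$. So if $h^*(t)=(1+t)^{d-2s}H(t)$ for a polynomial $H$, then $\gamma_j=0$ for $j>s$, and
$$\gamma_s=(-1)^sH(-1).\tag{5}$$

Take $k=8$. Each $t^j-t^{8-j}$ is divisible by $1-t^2$, and the quotient has value $(-1)^j(4-j)$ at $t=-1$. Thus every $P_i$ is divisible by $1+t$. The values $c_i$ of $P_i/(1+t)$ at $t=-1$ satisfy
$$c_0=0,\qquad c_{i+1}-c_i=(-1)^i\binom8i(4-i),\tag{6}$$
which gives
$$(c_0,\dots,c_9)=(0,\ 4,\ -20,\ 36,\ -20,\ -20,\ 36,\ -20,\ 4,\ 0).$$

By (4), $h^*$ is divisible by $(1+t)^{m-1}$. We have $m-1=d-2s$ for $s=3m+1$, and $s$ is even because $m$ is odd. So (5) gives
$$\gamma_{3m+1}=\sum_{i=0}^8(-1)^i\binom8i\sum_{r=1}^mc_i^{\,r-1}c_{i+1}^{\,m-r}.$$
The term $i=4$ equals $70m\cdot20^{m-1}$. For $i\ne4$, the inner sum is $(c_{i+1}^m-c_i^m)/(c_{i+1}-c_i)$, so by (6) the $i$-th term is $(c_{i+1}^m-c_i^m)/(4-i)$. The terms $i$ and $8-i$ are equal. Therefore
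$$
\begin{aligned}
\gamma_{3m+1}&=70m\cdot20^{m-1}+2\left(\frac{4^m}4-\frac{20^m+4^m}3+\frac{36^m+20^m}2-(20^m+36^m)\right)\\[2pt]
&=70m\cdot20^{m-1}-36^m-\tfrac53\,20^m-\tfrac16\,4^m .
\end{aligned}
$$

This is negative whenever $70m\cdot20^{m-1}<36^m$. For $m=5$ that inequality reads $56\,000\,000<60\,466\,176$. For $m\ge 5$, increasing $m$ by one multiplies the left side by at most $24$ and the right side by $36$. So the inequality holds for all $m\ge5$. ∎

For $m=5$ the formula gives
$$\gamma_{16}=56\,000\,000-60\,466\,176-5\,333\,504=-9\,799\,680,$$
in agreement with [F]. The proof also shows why the conjecture fails. The off-centre value $c_3=36$ is larger in absolute value than the central value $c_4=-20$ and has the opposite sign, and putting $m$ paths in parallel raises both to the $m$-th power.

## 5. Proof of Theorem 2

Let $G=\Theta(8,8,8,8,5)$, which has 34 vertices. Keep $P_i$ and $c_i$ as in Section 4, and count reduced flows by type as in Section 3.

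If $r\le4$, then $\lambda=8-2i$ with $0\le i\le 8$. The last row ranges over $\{L<\lambda\le R\}\subset\mathbb Z^5$. This set has weight $S_i/(1-t)^4$, where
$$S_i=\sum_{0\le j\le\min(i-2,\,5)}\binom5j\frac{t^j-t^{5-j}}{1-t}.$$

If $r=5$, then $\lambda=5-2j$ with $0\le j\le5$. On rows of length 8 both $L$ and $R$ are even, so $L\le\lambda<R$ is equivalent to $L\le 8-2(j+2)<R$. Hence (2) becomes
$$h^*(t)=\sum_{i=0}^8\binom8it^iS_i\sum_{r=1}^4P_i^{\,r-1}P_{i+1}^{\,4-r}+\sum_{j=0}^5\binom5jt^jP_{j+2}^{\,4}.$$

So $h^*=(1+t)^3H$ for a polynomial $H$. The last sum is divisible by $(1+t)^4$ and contributes nothing to $H(-1)$. The values $S_i(-1)$ are partial sums of $\sum_j(-1)^j\binom5j$. They equal $1,-4,6,-4,1$ for $i=2,\dots,6$ and vanish for the other $i$. Thus
$$H(-1)=2\,(28+56\cdot4)\,\frac{36^4-20^4}{56}-70\cdot6\cdot4\cdot20^3=504\cdot27\,136-13\,440\,000=236\,544 .$$
By (5) with $d=33$ and $s=15$, we get $\gamma_{15}=-236\,544$.

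Finally, attach a pendant edge to $G$. The value of a flow on this edge is determined by the coordinate of its boundary at the new vertex, which can be any integer. So the generating function of minimum costs in (2) is multiplied by $\sum_{a\in\mathbb Z}t^{|a|}=(1+t)/(1-t)$, while $d$ increases by one. Hence $h^*$ is multiplied by $1+t$, and $\gamma_{15}$ is unchanged. Repeating this gives a counterexample in every dimension $d\ge33$. ∎

We do not claim that 33 is the smallest possible dimension.
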